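\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{fait}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathcal U}
\newcommand{\pprec}{\prec^{+}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\VC}{VC}

\begin{document}

\title[Invariant types are definable over finitely satisfiable types]{Invariant types in NIP theories are definable over finitely satisfiable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in an NIP theory, every type invariant over a model $M$ is definable over a tuple whose type is finitely satisfiable in $M$. Consequently, whether $\phi(x;b)$ belongs to such a type depends only on the type of $b$ over $M$ in finitely many formulas. This settles two conjectures of Simon. The result extends to formulas from an NIP reduct of an arbitrary theory. Along the way we prove a separation theorem for externally definable sets, and as an application we characterise the type-definable sets which are externally definable.
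\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a global type invariant over a model $M$, and let $D$ be the set of those $b$ for which $\phi(x;b)\in p$. In two cases $D$ is easy to describe. If $p$ is definable, then $D$ is an $M$-definable set. If $p$ is finitely satisfiable, then $D$ is a pointwise limit of the sets defined by $\phi(m;y)$, with $m\in M$. The two constructions can be combined, by letting the parameters in the definition of a definable type converge to a finitely satisfiable type. Then $D$ is a pointwise limit of sets defined by $\psi(m;y)$, where $m$ ranges in $M$ and $\psi$ is a single formula.

Simon proposed in \cite{Inv} that in an NIP theory every invariant type should be made up of a finitely satisfiable part and a definable quotient. He gave this a precise form in \cite[Conjecture 5.3]{Inv}, which asserts that $D$ is always a limit of the kind just described. He also singled out a consequence, \cite[Conjecture 5.4]{Inv}: membership of $b$ in $D$ should be determined by finitely many formulas of $\tp(b/M)$, with arbitrary parameters from $M$.

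Previous results either restrict the theory or give no uniformity. A dp-minimal invariant type is definable or finitely satisfiable \cite{invdp}. In a monadically NIP theory, Laskowski \cite{Las} splits the coordinates of an invariant type into a definable and a finitely satisfiable group, which yields both conjectures for those theories. In a general NIP theory, $D$ is a finite Boolean combination of $M$-type-definable sets \cite{HP}, and its characteristic function is of Baire class one when the language and $M$ are countable \cite{Ros}. These two statements place no bound on the formulas involved.

We prove both conjectures for all NIP theories, with no restriction on the language or on the model (Theorem \ref{th_main} and Corollary \ref{cor_finite}). This gives a complete description of invariance. Let $N\succ M$ be $|M|^+$-saturated. Then $\tp(a/N)$ is $M$-invariant if and only if there is a tuple $c$, with $\tp(c/N)$ finitely satisfiable in $M$, such that every subset of a power of $N$ cut out by a formula over $a$ is also cut out by a formula over $c$ (Corollary \ref{cor_decomp}).

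We obtain more than was conjectured in two directions. First, the ambient theory may be arbitrary, as long as $\phi$ belongs to an NIP reduct of it. This is the setting of enrichments considered in \cite{RS}. Second, in an NIP theory the approximation of $D$ can be made correct on whole type-definable sets, and not only at finitely many points (Theorem \ref{th_closed}). It follows that an $M$-type-definable set is externally definable exactly when it has a basis of $M$-definable neighbourhoods given by a single formula.

The proof has two steps. The first describes $D$ by a formula which has one fixed parameter outside $M$. The second removes that parameter, by means of a result which may be useful on its own. Given a set $X$ externally definable by an NIP formula, there is one formula whose instances separate any definable subset of $X$ from any definable subset of its complement (Theorem \ref{th_sep}). This can be compared with the honest definitions of Chernikov and Simon \cite{CS1,CS2} and their local version in \cite{BKS}, which concern finite subsets of $X$.

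In both steps we choose a shattered tuple of maximal length and read off a truth value from the pattern that must be missing once a further point is added. This device is familiar from sample compression for maximum classes \cite{FW}. We also use strict Morley sequences \cite{CK,BKR} to replace all the conjugates of a formula by finitely many of them, as was done for the definable $(p,q)$-theorem in \cite{Inv,Kap,BKR}.

Section \ref{sec_sep} contains the separation theorem and Section \ref{sec_main} the main theorem. In Section \ref{sec_cons} we draw consequences for reducts, sequences and measures, and Section \ref{sec_closed} deals with type-definable sets. Some problems that we have not solved, including Simon's question on the fibres of the retraction $F_M$, are listed in Section \ref{sec_open}.

\section{Setting and basic facts}

We work in a monster model $\monster$ of a complete $L$-theory $T$, and $M$ always denotes a small elementary submodel. NIP is assumed only where this is stated. Our notation follows \cite{Inv}. Letters stand for finite tuples unless we say otherwise, and $b\in M$ means that all coordinates of $b$ lie in $M$. We put $\phi^1=\phi$ and $\phi^0=\neg\phi$, and $M\pprec N$ says that $N$ is an $|M|^+$-saturated elementary extension of $M$. General background can be found in \cite{Guide}.

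\subsection{Shattering}

Fix a formula $\phi(x;y)$. For a tuple $\bar u=(u_0,\ldots,u_{k-1})$ of $|y|$-tuples and $\eta\in 2^k$, let
\[
\phi^\eta(x;\bar u)=\bigwedge_{i<k}\phi(x;u_i)^{\eta(i)}.
\]
We say that a formula $\rho(x)\in L(\monster)$ \emph{shatters} $\bar u$, with respect to $\phi$, if $\rho(x)\wedge\phi^\eta(x;\bar u)$ is consistent for every $\eta\in 2^k$. Every consistent formula shatters the empty tuple. The following observation will be used twice.

\begin{itemize}
\item[$(*)$] If both $\rho(x)\wedge\phi(x;b)$ and $\rho(x)\wedge\neg\phi(x;b)$ shatter $\bar u$, then $\rho(x)$ shatters $(\bar u,b)$.
\end{itemize}

The formula $\phi$ is NIP when the length of the tuples shattered by $x=x$ is bounded, and the largest such length is then the dual VC-dimension $\VC^*(\phi)$. NIP is preserved under Boolean combinations and under exchanging the roles of $x$ and $y$.

In Section \ref{sec_closed} we will need the case $p=q$ of the $(p,q)$-theorem.

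\begin{fait}[\cite{Mat}]\label{fact_pq}
For every $n\geq 1$ there is an integer $\ell$ with the following property. Let $\mathcal S$ be a family of subsets of a finite set, of dual VC-dimension less than $n$. If any $n$ members of $\mathcal S$, not necessarily distinct, have a common point, then some set of at most $\ell$ points meets every member of $\mathcal S$.
\end{fait}

\subsection{Limits of definable sets}

A global $\phi$-type $p$ is \emph{$M$-invariant} if the set
\[
D_{p,\phi}=\{b\in\monster : \phi(x;b)\in p\}
\]
is a union of complete types over $M$. We use the same notation when $p$ is a complete type.

Let $\psi(z;y)\in L(M)$. We call a set $D\subseteq \monster^{|y|}$ an \emph{$M$-limit of $\psi$} if for every finite $B\subseteq\monster^{|y|}$ there is $m\in M$ with $\psi(m;B)=D\cap B$. The parameters of $\psi$ can be absorbed into $z$, so we may always take $\psi\in L$.

\begin{lemme}\label{lem_limit}
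The set $D$ is an $M$-limit of $\psi$ if and only if there is a global type $q(z)$, finitely satisfiable in $M$, such that $D=\{b\in \monster:\psi(z;b)\in q\}$.
\end{lemme}
\begin{proof}
The definition says that $\{\psi(z;b):b\in D\}\cup\{\neg\psi(z;b):b\notin D\}$ is finitely satisfiable in $M$. A set of formulas has this property exactly when it extends to a global type finitely satisfiable in $M$.
\end{proof}

\subsection{Strict Morley sequences}

\begin{fait}\label{fact_strict}
For every $e\in\monster$ there is an $M$-indiscernible sequence $(e_j:j<\omega)$ of realisations of $\tp(e/M)$ with the following property. If $\sigma(x;w)\in L(M)$ is NIP and $\{\sigma(x;e_j):j<\omega\}$ is consistent, then $\{\sigma(x;e'):e'\equiv_M e\}$ is consistent.
\end{fait}

For NIP theories this comes from \cite{CK}. A strict Morley sequence witnesses dividing, and a formula which does not divide over $M$ belongs to a global $M$-invariant type, which contains all its conjugates. For an NIP formula in an arbitrary theory the fact is proved in \cite[Section 3]{BKR}. That version is needed only for our statements about theories which are not NIP.

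\begin{lemme}\label{lem_conj}
Let $\sigma(x;w)\in L(M)$ be NIP and let $e\in\monster$. There are finitely many $e_0,\ldots,e_d\equiv_M e$ such that, for every $\xi(x)\in L(M)$, if $\xi(x)\wedge\bigwedge_{j\leq d}\sigma(x;e_j)$ is consistent, then so is $\{\xi(x)\}\cup\{\sigma(x;e'):e'\equiv_M e\}$.
\end{lemme}
\begin{proof}
Take the sequence given by Fact \ref{fact_strict} and let $d=\VC^*(\sigma)+1$. For any $\xi$, the formula $\sigma'(x;w)=\xi(x)\wedge\sigma(x;w)$ has dual VC-dimension at most $d$. By \cite[Lemma 2.2]{Inv}, if the instances of such a formula along an $M$-indiscernible sequence are $(d+1)$-consistent, then they are consistent. Now apply Fact \ref{fact_strict} to $\sigma'$.
\end{proof}

\section{Separating definable sets}\label{sec_sep}

In the next theorem $T$ is arbitrary. The point is that $\psi$ does not depend on the sets $A$ and $B$, whose definitions may be arbitrarily complicated.

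\begin{thm}\label{th_sep}
Let $\theta(v;w)\in L(M)$ be NIP, let $c\in\monster$ and put $X=\theta(M;c)$. There is a formula $\psi(v;z)\in L(M)$ such that, whenever $A\subseteq X$ and $B\subseteq M^{|v|}\setminus X$ are definable in $M$, there is $m\in M$ with
\[
A\subseteq\psi(M;m)\qquad\text{and}\qquad B\cap\psi(M;m)=\emptyset .
\]
\end{thm}
\begin{proof}
Call a pair $(A,B)$ as in the statement \emph{admissible}. The coordinatewise union of two admissible pairs is admissible. An \emph{$n$-sample} from $(A,B)$ is a formula
\[
s(w)=\bigwedge_{a\in A_0}\theta(a;w)\wedge\bigwedge_{b\in B_0}\neg\theta(b;w),
\]
where $A_0\subseteq A$, $B_0\subseteq B$ and $|A_0|+|B_0|\leq n$. Every such formula is satisfied by $c$, hence is consistent. In this proof, shattering is with respect to $\theta$, with $w$ as the free variable. Say that $(A,B)$ \emph{$n$-shatters} a tuple $\bar u$ of elements of $M^{|v|}$ if every $n$-sample from $(A,B)$ shatters $\bar u$.

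Consider the integers $k$ such that, for every admissible pair and every $n$, the pair $n$-shatters some $k$-tuple from $M$. These include $0$, and they are bounded because $\theta$ is NIP. Let $k$ be the largest one. Then there are an admissible pair $(A_*,B_*)$ and an integer $n_*$ such that $(A_*,B_*)$ does not $n_*$-shatter any $(k+1)$-tuple from $M$.

Let $z$ be a $k$-tuple of variables of the sort of $v$. For $\epsilon\in\{0,1\}$, let $\psi_\epsilon(v;z)$ express:
\begin{center}
for every $n_*$-sample $s(w)$ from $(A_*,B_*)$, the formula $s(w)\wedge\theta(v;w)^\epsilon$ shatters $z$.
\end{center}
This is an $L(M)$-formula, since $A_*$ and $B_*$ are definable and $n_*$ is fixed. If some $b,\bar u\in M$ satisfied both $\psi_0(b;\bar u)$ and $\psi_1(b;\bar u)$, then by $(*)$ the pair $(A_*,B_*)$ would $n_*$-shatter $(\bar u,b)$. So $\psi_0$ and $\psi_1$ are incompatible.

We check that $\psi=\psi_1$ works. Let $(A,B)$ be admissible. By the choice of $k$, the pair $(A\cup A_*,B\cup B_*)$ $(n_*+1)$-shatters some $k$-tuple $\bar u$ from $M$. Let $s(w)$ be any $n_*$-sample from $(A_*,B_*)$. For $a\in A$, the formula $s(w)\wedge\theta(a;w)$ is an $(n_*+1)$-sample from the larger pair, so it shatters $\bar u$. Hence $\psi_1(a;\bar u)$ holds. For $b\in B$ we get $\psi_0(b;\bar u)$ in the same way, and therefore $\neg\psi_1(b;\bar u)$.
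\end{proof}

Honest definitions provide uniformly definable sets which lie \emph{inside} $X$ and contain a prescribed finite subset. One might hope to combine this with Theorem \ref{th_sep}, and find uniformly definable sets inside $X$ containing a prescribed definable subset. This is impossible, even in NIP theories.

\begin{ex}\label{ex_onesided}
Let $M$ be the set of finitely supported functions $s:\omega+1\to\mathbb Q$, ordered by comparing values at the largest index where they differ. For $n<\omega$, let $s\mathrel{E_n}t$ mean that $s$ and $t$ agree at all indices $\geq n$. Each reduct $(M;<,E_0,\ldots,E_n)$ is a homogeneous linear order with nested convex equivalence relations. It therefore eliminates quantifiers, and it follows that $M$ is NIP.

The cut $C=\{s:s(\omega)<\sqrt 2\}$ is externally definable, and so is
\[
X=\{(s,t): s\in C\leftrightarrow t\in C\}.
\]
Every $E_n$ is a definable subset of $X$. Suppose that $\psi(s,t;z)$ mentions only $<,E_0,\ldots,E_n$, and that $E_{n+1}\subseteq\psi(M;m)$. Choose rationals $\alpha<\sqrt2<\beta$ such that no coordinate of $m$ takes a value in $[\alpha,\beta]$ at $\omega$. All pairs $s<t$ with $s(\omega),t(\omega)\in[\alpha,\beta]$ and $\neg E_n(s,t)$ have the same type over $m$ in the reduct. Some of them lie in $E_{n+1}$, and others straddle $C$. Hence $\psi(M;m)\not\subseteq X$.
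\end{ex}

\section{The decomposition}\label{sec_main}

Because of Example \ref{ex_onesided}, Theorem \ref{th_sep} can only be applied after both the positive and the negative information have been spread out to definable sets. The first step of the proof arranges this.

\subsection{A definition with one external parameter}

Here $T$ is arbitrary and only $\phi$ is assumed to be NIP.

\begin{Prop}\label{prop_external}
Let $\phi(x;y)\in L$ be NIP and let $p$ be a global $M$-invariant $\phi$-type. There are an integer $k\leq\VC^*(\phi)$, a tuple $c\in\monster$ and formulas $\theta_0(\bar u,y;w)$ and $\theta_1(\bar u,y;w)$, where $\bar u$ is a $k$-tuple of $|y|$-tuples, such that:

(i) $\theta_0$ and $\theta_1$ are built from $\phi$ by Boolean operations and quantifiers;

(ii) no $\bar u,b\in M$ satisfy both $\theta_0(\bar u,b;c)$ and $\theta_1(\bar u,b;c)$;

(iii) if $b_0,\ldots,b_{n-1}\in\monster$ and $\phi(x;b_i)^{\epsilon_i}\in p$, then there are $\bar u\in M$ and formulas $\chi_i(y)\in\tp(b_i/M)$ such that $\chi_i(y)\vdash\theta_{\epsilon_i}(\bar u,y;c)$ for every $i<n$.
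\end{Prop}
\begin{proof}
Call a finite conjunction of formulas of $p$ a \emph{piece} of $p$. By invariance, any $M$-conjugate of a piece is a piece. Shattering is with respect to $\phi$.

Let $k$ be the largest integer such that every piece of $p$ shatters some $k$-tuple \emph{from $M$}. It exists and is at most $\VC^*(\phi)$. Fix a piece $\rho(x;c)$ which shatters no $(k+1)$-tuple from $M$, and let
\[
\theta_\epsilon(\bar u,y;w)=\bigwedge_{\eta\in 2^k}\exists x\,\bigl(\rho(x;w)\wedge\phi(x;y)^\epsilon\wedge\phi^\eta(x;\bar u)\bigr).
\]
Thus $\theta_\epsilon(\bar u,b;c)$ says that $\rho(x;c)\wedge\phi(x;b)^\epsilon$ shatters $\bar u$. Point (i) is clear, and (ii) follows from $(*)$ and the choice of $\rho$.

For (iii), put $e=(c,b_0,\ldots,b_{n-1})$ and
\[
\sigma(x;e)=\rho(x;c)\wedge\bigwedge_{i<n}\phi(x;b_i)^{\epsilon_i}.
\]
The underlying formula $\sigma$ is a Boolean combination of copies of $\phi$, so it is NIP. Let $e_0,\ldots,e_d$ be the conjugates of $e$ given by Lemma \ref{lem_conj}. Then $\bigwedge_{j\leq d}\sigma(x;e_j)$ is a piece of $p$, so it shatters some $k$-tuple $\bar u$ from $M$.

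\smallskip
\underline{Claim}: If $b'\equiv_M b_i$, then $\theta_{\epsilon_i}(\bar u,b';c)$ holds.

\emph{Proof}: Fix $\eta\in2^k$. The formula $\phi^\eta(x;\bar u)$ is over $M$ and is consistent with $\bigwedge_{j\leq d}\sigma(x;e_j)$. By Lemma \ref{lem_conj}, it is consistent with $\{\sigma(x;e'):e'\equiv_M e\}$. Choose $e'\equiv_M e$ which has $b'$ in the place of $b_i$. Then $\sigma(x;e)\wedge\sigma(x;e')$ implies $\rho(x;c)\wedge\phi(x;b')^{\epsilon_i}$. So the latter formula is consistent with $\phi^\eta(x;\bar u)$.\hfill$\dashv$

\smallskip
By the claim, $\tp(b_i/M)$ implies $\theta_{\epsilon_i}(\bar u,y;c)$. By compactness, so does a single formula $\chi_i(y)$ of that type.
\end{proof}

\subsection{Removing the parameter}

We say that $\phi$ \emph{belongs to an NIP reduct} of $T$ if $\phi\in L_0$ for some $L_0\subseteq L$ such that the restriction of $T$ to $L_0$ is NIP. When $T$ is NIP this applies to every formula. Invariance and definability always refer to the full language $L$.

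\begin{thm}\label{th_main}
Assume that $\phi(x;y)$ belongs to an NIP reduct of $T$, and let $p$ be a global $M$-invariant $\phi$-type. Then there are a formula $\psi(z;y)\in L$ and a global type $q(z)$, finitely satisfiable in $M$, such that for all $b\in\monster$,
\[
\phi(x;b)\in p\iff\psi(z;b)\in q .
\]
\end{thm}
\begin{proof}
Let $k$, $c$, $\theta_0$ and $\theta_1$ be given by Proposition \ref{prop_external}, and let
\[
X=\{(\bar u,b)\in M:\ \models\theta_1(\bar u,b;c)\}.
\]
By (i), the formula $\theta_1$ lies in the NIP reduct, so it is NIP. Let $\psi_0(\bar u,y;t)\in L(M)$ be the formula which Theorem \ref{th_sep} attaches to $X$. We show that $D_{p,\phi}$ is an $M$-limit of $\psi_0$, with $z=(\bar u,t)$ as the parameter variable. By Lemma \ref{lem_limit}, this suffices.

Let $b_0,\ldots,b_{n-1}\in\monster$, with $\phi(x;b_i)^{\epsilon_i}\in p$. Take $\bar u\in M$ and formulas $\chi_i$ as in (iii), and put
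\[
A=\{\bar u\}\times\bigcup_{\epsilon_i=1}\chi_i(M),\qquad
B=\{\bar u\}\times\bigcup_{\epsilon_i=0}\chi_i(M).
\]
Both sets are definable in $M$. We have $A\subseteq X$ by (iii), and $B\cap X=\emptyset$ by (iii) and (ii). Hence there is $m\in M$ such that, for every $i<n$,
\[
M\models\forall y\,\bigl(\chi_i(y)\rightarrow\psi_0(\bar u,y;m)^{\epsilon_i}\bigr).
\]
These sentences also hold in $\monster$, where $b_i$ satisfies $\chi_i$. So $\psi_0(\bar u,b_i;m)$ holds if and only if $\phi(x;b_i)\in p$.
\end{proof}

\begin{rem}\label{rem_deftypes}
If all types over $M$ are definable, then $X$ is itself definable in $M$ and Theorem \ref{th_sep} is not needed. Over such a model, Theorem \ref{th_main} therefore holds for every NIP formula.
\end{rem}

The formula $\psi$ may involve symbols which do not occur in $\phi$. For instance, let $M$ be a dense order with a predicate $P$ for an initial segment, such that $P$ has no last element and its complement has no first element. Let $\phi(x;y)$ be $y<x$, and let $D_{p,\phi}=P(\monster)$. Then $k=0$, and we can take for $\rho$ the formula $c_0<x\leq c_1$, where $c_0\in P(\monster)$ and $c_1\notin P(\monster)$ both lie in the cut of $M$ determined by $P$. The formula $\theta_1$ mentions only the order. The predicate $P$ enters when Theorem \ref{th_sep} is applied to $X=P(M)$.

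We can now characterise invariance. The implication from (i) to (ii) contains \cite[Conjecture 5.3]{Inv}. A formula with parameters in $M$ is handled there by adding those parameters to $a$.

\begin{cor}\label{cor_decomp}
($T$ is NIP) Let $M\pprec N$ and $a\in\monster$. The following are equivalent:

(i) $\tp(a/N)$ is $M$-invariant;

(ii) there is a tuple $c$ of length at most $|T|$, with $\tp(c/N)$ finitely satisfiable in $M$, such that for every $\phi(x;y)\in L$ there are $\psi(z;y)\in L$ and a finite subtuple $c_\phi$ of $c$ with $\phi(a;N)=\psi(c_\phi;N)$.
\end{cor}
\begin{proof}
Assume (i), and let $p$ be the global $M$-invariant extension of $\tp(a/N)$. For each $\phi$, Theorem \ref{th_main} gives a formula $\psi_\phi(z_\phi;y)$ and a type $q_\phi(z_\phi)$. Take the variables $z_\phi$ pairwise disjoint. The union of the $q_\phi$ is then finitely satisfiable in $M$, so it extends to a complete global type $q$ with the same property. Let $c$ realise $q|_N$.

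Conversely, a type finitely satisfiable in $M$ is $M$-invariant. So under (ii), each set $\phi(a;N)$ is a union of types over $M$.
\end{proof}

\section{Consequences}\label{sec_cons}

\subsection{Finitely many formulas suffice}

The next statement contains \cite[Conjecture 5.4]{Inv}.

\begin{cor}\label{cor_finite}
Let $p$ be a global $M$-invariant type, and let $\Delta$ be a finite set of formulas, each belonging to an NIP reduct of $T$. There is a finite set $\Delta'$ of $L$-formulas such that, for all $\phi(x;y)\in\Delta$ and $b,b'\in\monster$, if $\tp_{\Delta'}(b/M)=\tp_{\Delta'}(b'/M)$, then $p\vdash\phi(x;b)\leftrightarrow\phi(x;b')$.
\end{cor}
\begin{proof}
For each $\phi\in\Delta$, choose $\psi(z;y)$ such that $D_{p,\phi}$ is an $M$-limit of $\psi$. Let $\Delta'$ consist of these formulas, with $y$ as the free variable. If exactly one of $b,b'$ lies in $D_{p,\phi}$, then exactly one of them satisfies $\psi(m;y)$, for some $m\in M$.
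\end{proof}

In particular, the restriction of $p$ to $\Delta$ is already invariant in a finite sublanguage. Invariance need not pass to a prescribed reduct, as the example with the predicate $P$ shows, but it passes to cofinally many.

\begin{cor}
($T$ is NIP) Let $p$ be a global $M$-invariant type. Every countable sublanguage of $L$ is contained in a countable sublanguage $L_1$ such that the $L_1$-reduct of $p$ is $M$-invariant in the sense of $L_1$.
\end{cor}
\begin{proof}
Close the given sublanguage, in $\omega$ steps, under adding the symbols of a formula $\psi$ given by Theorem \ref{th_main} for each of its formulas $\phi$.
\end{proof}

\begin{ex}
Some NIP hypothesis is needed. Let $T$ be the theory of the generic graph $R$ with unary predicates $P_n$, $n<\omega$. There is a global $\emptyset$-invariant type containing $xRb$ exactly when $b$ satisfies every $P_n$. Fix a model $M$ and a finite sublanguage, and let $P_n$ be a predicate outside it. Take $b,b'\notin M$ with no neighbours in $M$, where $b$ satisfies all the predicates and $b'$ all but $P_n$. By quantifier elimination, $b$ and $b'$ have the same type over $M$ in the sublanguage. So Corollary \ref{cor_finite} fails for $xRy$.
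\end{ex}

The formula $\psi$ cannot be chosen independently of $p$, as is shown in \cite[Section 5]{Inv}. In a countable language it can be chosen locally constant on a dense set.

\begin{cor}
($T$ is NIP and countable) Fix $\phi(x;y)$. Every non-empty open set of global $M$-invariant types has a non-empty open subset on which all the sets $D_{p,\phi}$ are $M$-limits of one formula.
\end{cor}
\begin{proof}
For $\psi\in L$, let $S_\psi$ be the set of $M$-invariant $p$ such that $D_{p,\phi}$ is an $M$-limit of $\psi$. Failure of this condition is witnessed by finitely many formulas of $p$, so $S_\psi$ is closed. By Theorem \ref{th_main}, the countably many sets $S_\psi$ cover the compact space of $M$-invariant types. Apply the Baire category theorem.
\end{proof}

\subsection{Sequences and measures}

Over a countable model, the limit can be taken along a sequence.

\begin{cor}
($T$ is NIP) Let $M$ be countable, let $p$ be a global $M$-invariant type and let $\phi(x;y)\in L$. There are $\psi(z;y)\in L$ and a sequence $(m_n:n<\omega)$ in $M$ such that, for every $b\in\monster$, the truth value of $\psi(m_n;b)$ is eventually equal to that of $\phi(x;b)\in p$.
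\end{cor}
\begin{proof}
By \cite[Lemma 2.8]{Inv}, when $\psi$ is NIP, a global $\psi$-type finitely satisfiable in a countable model is the limit of a sequence of points of that model. Apply this to the type $q$ of Theorem \ref{th_main}.
\end{proof}

\begin{cor}
($T$ is NIP) Let $\mu$ be a global $M$-invariant Keisler measure, let $\phi(x;y)\in L$ and let $\delta>0$. There are formulas $\psi_1(z;y),\ldots,\psi_n(z;y)\in L$ and a global type $q(z)$, finitely satisfiable in $M$, such that for all $b\in\monster$,
\[
\Bigl|\mu(\phi(x;b))-\tfrac1n\bigl|\{i:\psi_i(z;b)\in q\}\bigr|\Bigr|\leq\delta .
\]
In particular, finitely many formulas of $\tp(b/M)$, with arbitrary parameters from $M$, determine $\mu(\phi(x;b))$ up to $\delta$.
\end{cor}
\begin{proof}
By \cite[Section 4]{HP} (see also \cite[Chapter 7]{Guide}), there are $M$-invariant types $p_1,\ldots,p_n$ such that, for every $b$, the proportion of the $p_i$ containing $\phi(x;b)$ is within $\delta$ of $\mu(\phi(x;b))$. Apply Theorem \ref{th_main} to each $p_i$, and combine the resulting finitely satisfiable types as in Corollary \ref{cor_decomp}.
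\end{proof}

\section{Type-definable sets}\label{sec_closed}

\noindent
\textbf{Assumption}: In this section, $T$ is NIP.

\smallskip
So far $D_{p,\phi}$ has been approximated at finitely many types over $M$ at a time. With the $(p,q)$-theorem we can replace finite sets of types by closed sets.

\begin{lemme}\label{lem_cover}
For every $\sigma(z;y)\in L$ there is an integer $\ell$ with the following property. Let $K\subseteq S_y(M)$ be closed and let $Z\subseteq M^{|z|}$ be any set. Assume that for every finite $F\subseteq K$ there is $m\in Z$ such that $\sigma(m;y)$ belongs to all types in $F$. Then there are $m_1,\ldots,m_\ell\in Z$ such that $\bigvee_{i\leq\ell}\sigma(m_i;y)$ belongs to all types in $K$.
\end{lemme}
\begin{proof}
Let $n=\VC^*(\sigma)+1$ and let $\ell$ be given by Fact \ref{fact_pq}. For $m\in Z$, let $G_m\subseteq K$ be the clopen set defined by $\sigma(m;y)$. The sets $G_m^n$ cover the compact space $K^n$, so they already do so as $m$ ranges over some finite $Z_0\subseteq Z$.

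For $r\in K$, let $S_r=\{m\in Z_0:r\in G_m\}$. Any $n$ of the sets $S_r$ have a common point. Their family has dual VC-dimension less than $n$, since otherwise realisations of $n$ of the types $r$ would be shattered with respect to $\sigma$. By Fact \ref{fact_pq}, some $\ell$ elements of $Z$ meet every $S_r$.
\end{proof}

\begin{thm}\label{th_closed}
Let $p$ be a global $M$-invariant type and let $\phi(x;y)\in L$. There is $\psi(z;y)\in L$ such that, whenever $C_1\subseteq D_{p,\phi}$ and $C_0\subseteq\monster^{|y|}\setminus D_{p,\phi}$ are type-definable over $M$, there is $m\in M$ with
\[
C_1\subseteq\psi(m;\monster)\qquad\text{and}\qquad C_0\cap\psi(m;\monster)=\emptyset .
\]
\end{thm}
\begin{proof}
By Theorem \ref{th_main}, $D_{p,\phi}$ is an $M$-limit of some $\psi_0\in L$. Let $\ell$ be given by Lemma \ref{lem_cover} for $\psi_0$, and put $\psi_1(\bar z;y)=\bigvee_{i\leq\ell}\psi_0(z_i;y)$. Let $\ell'$ be given by the same lemma for $\neg\psi_1$, and let $\psi$ be $\bigwedge_{j\leq \ell'}\psi_1(\bar z_j;y)$.

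Given $C_0$ and $C_1$, let $K_0,K_1\subseteq S_y(M)$ be the corresponding closed sets. For a finite $F\subseteq K_0$, let $Z_F$ be the set of $m\in M$ such that $\psi_0(m;y)$ belongs to no type in $F$. Since $D_{p,\phi}$ is an $M$-limit of $\psi_0$, the lemma applies to $\psi_0$, $K_1$ and $Z_F$. It gives $\bar m\in M$ such that $\psi_1(\bar m;y)$ belongs to every type in $K_1$ and to no type in $F$.

Now let $Z$ be the set of $\bar m\in M$ such that $\psi_1(\bar m;y)$ belongs to every type in $K_1$. By the previous paragraph, the lemma applies to $\neg\psi_1$, $K_0$ and $Z$. It gives $\bar m_1,\ldots,\bar m_{\ell'}\in Z$ such that $\bigwedge_j\psi_1(\bar m_j;y)$ belongs to no type in $K_0$.
\end{proof}

These results can be stated without mentioning types. A set $D\subseteq\monster^{|y|}$ is \emph{externally definable} if it equals $\phi(a;\monster)$ for some $\phi\in L$ and some $a$ in an elementary extension of $\monster$.

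\begin{cor}\label{cor_ext}
An $M$-invariant set $D\subseteq \monster^{|y|}$ is externally definable if and only if it is an $M$-limit of some formula. In that case, the conclusion of Theorem \ref{th_closed} holds for $D$.
\end{cor}
\begin{proof}
An $M$-limit is externally definable by Lemma \ref{lem_limit}. Conversely, let $D=\phi(a;\monster)$ be $M$-invariant. The $\phi$-type of $a$ over $\monster$ is then $M$-invariant, so no finite conjunction from it divides over $M$. As forking and dividing over $M$ coincide \cite{CK}, this $\phi$-type extends to a global $M$-invariant type $p$, and $D=D_{p,\phi}$.
\end{proof}

\begin{cor}\label{cor_typedef}
Let $D$ be type-definable over $M$. The following are equivalent:

(i) $D$ is externally definable;

(ii) there is $\psi(z;y)\in L$ such that, for every $M$-definable set $Y\supseteq D$, there is $m\in M$ with $D\subseteq\psi(m;\monster)\subseteq Y$.
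\end{cor}
\begin{proof}
Assume (i). Then (ii) follows from Corollary \ref{cor_ext}, taking $C_1=D$ and letting $C_0$ be the complement of $Y$. Assume (ii), and let $B$ be finite. Some $M$-definable $Y\supseteq D$ is disjoint from $B\setminus D$, so $\psi(m;B)=D\cap B$ for some $m\in M$. Hence $D$ is an $M$-limit of $\psi$, and is externally definable.
\end{proof}

Thus an externally definable, type-definable set is the intersection of a directed, uniformly definable family. In particular it is type-definable in a finite sublanguage. For example, if $G$ is an $M$-definable group, then $G^{00}$ is externally definable if and only if the instances of one formula are cofinal, for reverse inclusion, among the $M$-definable sets containing $G^{00}$. By taking complements, the corollary also gives a criterion for $\bigvee$-definable sets.

\section{Open problems}\label{sec_open}

Proposition \ref{prop_external} uses NIP only for $\phi$. In Theorem \ref{th_main} we also needed NIP for $\theta_1$, which contains existential quantifiers. By Remark \ref{rem_deftypes}, this can be avoided when all types over $M$ are definable.

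\begin{qu}
Does Theorem \ref{th_main} hold for every NIP formula, over an arbitrary model of an arbitrary theory?
\end{qu}

In Corollary \ref{cor_decomp}, the formulas $\psi(c_\phi;y)$ describe $\tp(a/N)$, but we have no control over them outside $N$.

\begin{qu}
Can $c$ and the formulas $\psi$ be chosen so that they form the defining scheme of a complete global type?
\end{qu}

Finally, the tuple $c$ that we construct is not canonical, and we do not know how to recover it from the finitely satisfiable type $F_M(p)$ which \cite{Inv} associates with $p$. So our results do not answer \cite[Question 5.5]{Inv}.

\begin{qu}
In an NIP theory, is the cardinality of the fibres of $F_M$ bounded independently of $M$?
\end{qu}

\end{document}
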